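# Weak orders as certificates: unambiguous simulation of two-way alternating automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-way alternating automata are shown to admit unambiguous one-way simulations of singly exponential size. On finite words, $O(2.55^n(n!)^2)$ states suffice to simulate $n$ states. Since $(n!)^2$ states can be necessary even without alternation, this determines, up to a factor $2^{O(n)}$, the cost of a transformation left open by Petrov and Okhotin, for which the upper bound was $2^{n^2-O(n)}$. On infinite words, a two-way alternating parity automaton with $d$ priorities has an equivalent unambiguous Büchi automaton with $2^{O(dn^2\log^2 n)}$ states, where known constructions are doubly exponential. It follows that Markov chains can be checked against the linear-time μ-calculus with past in polynomial space. Both constructions describe the interaction across a cut of the input by weak total orders, which also appear in the theory of order algebras.

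## 1 Introduction

A nondeterministic automaton is *unambiguous* if no word has two accepting runs. Counting runs then amounts to counting words, so quantities such as the probability of a language under a Markov chain can be obtained by linear algebra [1]. Specifications are seldom written in this form. Temporal logics with fixed points and past modalities lead to automata that alternate between existential and universal choices and move their head in both directions. These can be made one-way and nondeterministic at the price of one exponential [8, 10, 21], by guessing a winning strategy. There are usually many winning strategies, and removing the ambiguity afterwards [12] costs a second exponential.

Li, Schewe and Vardi [15] avoid the second exponential for one-way weak automata. For two-way automata, the cost of unambiguity has remained unknown even on finite words and without alternation. Petrov and Okhotin [19] ask how many states an unambiguous automaton needs to simulate a two-way nondeterministic automaton with $n$ states. They prove a lower bound exceeding $(n!)^2$. The best upper bound, $2^{n^2-O(n)}$, is Kapoutsis's bound for full determinisation [13].

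This paper shows that the lower bound is correct up to a factor $2^{O(n)}$, even with alternation (Theorem 7). It also shows that one exponential suffices for two-way alternating parity automata on infinite words (Theorem 25). All bounds are independent of the alphabet.

**Informal description.** Cut the input between two positions. Each side makes some states at the cut depend on others, and one must know whether the two dependency relations close a cycle. Beffara's order algebras [2] study this very pairing: two partial orders are compatible if their union is acyclic, and linear combinations of orders are identified if no compatibility test separates them. His basis theorem states that, over a ring, the *weak total orders* (rankings with ties) form a basis. There are $2^{\Theta(n^2)}$ partial orders on $n$ points, yet their interaction has only $2^{O(n\log n)}$ dimensions.

Expansions in this basis use subtraction, which an unambiguous automaton cannot perform. Beffara observes that there is no basis at all over the natural numbers. We also use weak orders, but obtain uniqueness in two other ways.

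- On finite words, we mark one point in each step of a weak order. Every condition we need expands into the resulting tests with coefficients 0 and 1, and these coefficients are the transitions of the automaton.
- On infinite words, nested weak orders serve as interfaces that separate the two sides of a cut. A halving search singles out one feasible interface. Since interfaces are few, the search makes few refusals. Each refusal has a finite justification, and the next cut is placed where these justifications end.

Interfaces control the cycles of a strategy. Paths that escape to infinity are handled by an induction on priorities that treats both players at once.

**Outline.** Section 2 proves the result on finite automata. Section 3 introduces games on strips and solves them unambiguously when the strip is finite. Section 4 verifies the absence of bad cycles on an infinite strip. Section 5 deduces the theorem on parity automata and its consequences.

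**Future work.** We do not find the exact number of states in the question of Petrov and Okhotin: the base of the factor $2^{O(n)}$ remains open. On infinite words our bound is optimal for one-way automata with a fixed number of priorities. For two-way automata, a polynomial gap remains in the exponent.

**Related work.** The lower bound of [19] is a rank computation. It reduces the tables of prefixes to "ordered" tables by a four-term identity of the same shape as Beffara's, and Section 2 can be read as its constructive counterpart. Describing a prefix by a function on states goes back to Shepherdson [20].

Li, Schewe and Vardi [15] already use total preorders as unique certificates. Theirs compare distances in a one-way run, which has no cycles. Combined with the translation of parity automata into weak automata of [7], their construction gives $2^{n^{O(\log d)}}$ states for one-way parity automata. Bustan, Rubin and Vardi [4] check Markov chains against one-way alternating Büchi automata in polynomial space. We know of no earlier singly exponential unambiguous simulation of two-way alternating automata.

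Several ingredients are classical. Certifying a parity game by the unique solution of a numerical system is due to Jurdziński [11]. Our system uses distinct weights as in Vöge and Jurdziński [22], and an option to stop as in Björklund and Vorobyov [3]. The structure of maximal graphs without odd cycles is due to Colcombet and Fijalkow [5]; we reprove what we need. We also borrow the halving algorithm [16], the breakpoints of Miyano and Hayashi [18], and the argument of Kupferman and Vardi [14] that bounds the number of ranks by the width.

## 2 Staircases

Throughout, $Q$ is a set of $n\ge2$ states. Formulas are positive Boolean formulas, possibly containing the constants true and false. A set satisfies a formula if the formula holds when exactly the members of that set are true. A tape carries the marker $\vdash$ at position 0, and a finite tape ends with $\dashv$. No transition leaves the tape.

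### 2.1 Behaviours of prefixes

**Definition 1.** A *two-way alternating automaton* consists of a formula $\iota$ over $Q$ and, for each state $q$ and symbol $a$, a formula $\delta(q,a)$ over $Q\times\{-1,0,1\}$. On a tape $a_0\dots a_\ell$, let $W$ be the least set such that $(q,i)\in W$ whenever $\{(q',m):(q',i+m)\in W\}$ satisfies $\delta(q,a_i)$. The input is accepted if $\{q:(q,0)\in W\}$ satisfies $\iota$.

Two-way nondeterministic automata are the case in which all formulas are disjunctions.

For a prefix $u=a_0\dots a_i$ and $X\subseteq Q$, define $W_u(X)$ by the same rule on positions at most $i$, counting $(q,i+1)$ as true exactly when $q\in X$. The *behaviour* of $u$ is the monotone map $\alpha_u$ from subsets of $Q$ to subsets of $Q\cup\{*\}$ defined as follows. The set $\alpha_u(X)$ contains $q$ if $(q,i)\in W_u(X)$, and it contains $*$ if $\{q:(q,0)\in W_u(X)\}$ satisfies $\iota$. Thus $w$ is accepted if and only if $*\in\alpha_{\vdash w\dashv}(\emptyset)$.

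For a symbol $a$, let $g_X(Y)$ be the set of states $q$ such that $\delta(q,a)$ is satisfied by
$$\bigl((\alpha_u(Y)\cap Q)\times\{-1\}\bigr)\ \cup\ \bigl(Y\times\{0\}\bigr)\ \cup\ \bigl(X\times\{1\}\bigr),$$
and let $Y_X$ be the least fixed point of $g_X$. A simultaneous least fixed point can be computed one block of variables at a time, so
$$\alpha_{ua}(X)=Y_X\cup\bigl(\alpha_u(Y_X)\cap\{*\}\bigr).\tag{1}$$

### 2.2 Tests

**Definition 2.** A *staircase* $t$ of height $k\ge0$ consists of two chains
$$X_0\subsetneq\dots\subsetneq X_k=Q,\qquad Y_0\subsetneq\dots\subsetneq Y_k\subseteq Q\cup\{*\},$$
and a marked state $q_j\in X_j\setminus X_{j-1}$ for $1\le j\le k$. The sets $X_0,Y_0$ may be empty. A monotone map $\alpha$ *passes* $t$ if
$$\alpha(\emptyset)=\alpha(X_0)=Y_0\quad\text{and}\quad\alpha(X_{j-1}\cup\{q_j\})=\alpha(X_j)=Y_j\quad(1\le j\le k).$$
We set $\langle\alpha,t\rangle=1$ in this case and $\langle\alpha,t\rangle=0$ otherwise.

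A staircase is thus a weak total order on inputs and outputs, with a mark on the input that triggers each step.

**Example 3.** Let $Q=\{1,2\}$, let $\alpha(\emptyset)=\emptyset$, and let $\alpha(X)=\{*\}$ otherwise. Then $\alpha$ passes two staircases, both with chains $\emptyset\subsetneq Q$ and $\emptyset\subsetneq\{*\}$, which differ in the mark. Staircases overlap, and the context will decide which one is used.

**Definition 4.** A *scan* is a deterministic procedure that queries a monotone map on an increasing sequence of sets, each of which may depend on earlier answers, and then outputs 0 or 1.

**Lemma 5.** *For every scan there is a set $\mathcal T$ of staircases such that its output on each monotone map $\alpha$ equals $\sum_{t\in\mathcal T}\langle\alpha,t\rangle$.*

*Proof.* By remembering answers and inserting extra queries in a fixed order, we may assume that the scan always queries $n+1$ sets, from $\emptyset$ to $Q$, adding one state at a time.

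Run it on $\alpha$ and group the queries into maximal blocks with equal answers, numbered from 0. Let $Y_j$ be the answer in block $j$ and let $X_j$ be its last query. For $j\ge1$, let $q_j$ be the state added by its first query. This defines a staircase $t_\alpha$.

A monotone map $\beta$ passes $t_\alpha$ exactly when it agrees with $\alpha$ on the first and last query of each block. By monotonicity, this means that it agrees with $\alpha$ on all the queries, that is, the scan runs identically on both maps. Hence $\beta$ passes exactly one staircase of the form $t_\alpha$, namely $t_\beta$, and that staircase determines the output. Take for $\mathcal T$ those that give output 1. ∎

**Lemma 6.** *For every symbol $a$ and chain of subsets of $Q$, the values of $\alpha_{ua}$ on the chain can be computed from increasing queries to $\alpha_u$, by a procedure that does not depend on $u$.*

*Proof.* Start with $Y=\emptyset$ and take the sets $X$ of the chain in increasing order. For each one, repeat $Y\leftarrow Y\cup g_X(Y)$ until nothing changes. Since $Y_X$ increases with $X$, the iteration starts inside $Y_X$, and so it stops at $Y_X$. Then (1) gives $\alpha_{ua}(X)$. Only $\alpha_u(Y)$ is ever queried, and $Y$ never decreases. ∎

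### 2.3 The automaton

**Theorem 7.** *Every two-way alternating automaton with $n$ states is equivalent to an unambiguous one-way automaton with $O(2.55^n(n!)^2)$ states. The worst-case cost of this transformation is $(n!)^2\,2^{O(n)}$ and at least $(n!)^2$, both for alternating and for nondeterministic two-way automata.*

*Proof.* The arguments that occur in Definition 2 form a chain. By Lemmas 6 and 5, for each letter $a$ and staircase $t$ there is a set $\mathcal T(a,t)$ such that, for all prefixes $u$,
$$\langle\alpha_{ua},t\rangle=\sum_{t'\in\mathcal T(a,t)}\langle\alpha_u,t'\rangle .$$
Likewise there is a set $\mathcal F$ such that $\sum_{t\in\mathcal F}\langle\alpha_u,t\rangle$ is 1 if $*\in\alpha_{u\dashv}(\emptyset)$ and 0 otherwise.

Take the staircases as states. The initial ones are those passed by $\alpha_\vdash$, the final ones are those in $\mathcal F$, and $a$ leads from $t'$ to $t$ when $t'\in\mathcal T(a,t)$. By induction, the number of runs on $w$ that end in $t$ is $\langle\alpha_{\vdash w},t\rangle$. So accepted words have exactly one accepting run, and other words have none.

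Counting ordered partitions by exponential generating functions, the number of staircases of height $k$ is
$$n!\,[x^n]\,e^x(xe^x)^k\ \cdot\ (n+1)!\,[y^{n+1}]\,e^{2y}(e^y-1)^k .$$
All coefficients are nonnegative, so we may bound them by evaluating at $x=0.48$ and $y=0.82$. There $xe^x(e^y-1)<0.99$, so the sum over $k$ is $O(n!\,(n+1)!\,(xy)^{-n})$. Finally, $1/(xy)<2.545$.

For the lower bound, Petrov and Okhotin [19] give a two-way nondeterministic automaton with $n$ states for which every equivalent unambiguous automaton has at least
$$\sum_{k=1}^n (k-1)!\,k!\,S(n,k)\,S(n+1,k)$$
states, where $S$ denotes Stirling numbers of the second kind. The last term is $(n!)^2(n+1)/2$. ∎

## 3 Games on strips

### 3.1 Games and strategies

Fix an interval $P$ of $d$ integers, the *priorities*. We assume $d\le n+1$, which loses nothing when priorities are attached to states. A *strip* is a set $V=Q\times I$, where $I$ is an interval of $\mathbb N$. Its $i$-th *column* is $Q\times\{i\}$. An *edge* is a triple $(v,p,v')$ with $p\in P$ and with $v,v'$ in equal or adjacent columns.

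**Definition 8.** A *game* $G$ gives each vertex $v$ a formula $\varphi_v$ over the edges leaving $v$. A *strategy on* $U\subseteq V$ is a set of edges between vertices of $U$ that satisfies $\varphi_v$ for all $v\in U$. It is *winning* if, on each of its infinite paths, the largest priority that occurs infinitely often is even. The largest set carrying a winning strategy is written $\operatorname{Win}(G)$.

This is the winning region of Even in the parity game where Even picks a satisfying set and Odd picks an edge in it. The *dual* game $\overline G$ exchanges $\wedge$ with $\vee$ and true with false, and adds 1 to the priorities. We use positional determinacy [9, 23] in the following form: $\operatorname{Win}(G)$ exists, and its complement is $\operatorname{Win}(\overline G)$. Strategies of $\overline G$ are called strategies *of Odd*. At a vertex where both are defined, a strategy and a strategy of Odd share an outgoing edge.

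Edges that occur in no formula can always be deleted from a strategy, and we do this silently. We write $G\le G'$ if each formula of $G$ implies the corresponding formula of $G'$. Strategies of $G$ are then strategies of $G'$.

A set of edges is *even* if the largest priority on each of its closed walks is even. It is enough to check simple cycles. Winning strategies are even, and finite even strategies are winning.

Let $G|U$ be obtained by replacing the formulas outside $U$ by true and the edges into $V\setminus U$ by false. Strategies on $V$ in $G|U$ are the same as strategies on $U$ in $G$. Hence
$$U=\operatorname{Win}(G)\iff \operatorname{Win}(G|U)=V\ \text{ and }\ \operatorname{Win}\bigl(\overline G|(V\setminus U)\bigr)=V.\tag{2}$$

**Definition 9.** A *two-way alternating parity automaton* has a formula $\iota$ over $Q$ and formulas $\delta(q,a)$ over $P\times Q\times\{-1,0,1\}$. On a finite or infinite tape it defines a game $G$: the formula at $(q,i)$ is $\delta(q,a_i)$, with $(p,q',m)$ read as the edge of priority $p$ to $(q',i+m)$. The input is accepted if $\{q:(q,0)\in\operatorname{Win}(G)\}$ satisfies $\iota$. An automaton or a game is *one-way* if all edges in its formulas lead to the next column.

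### 3.2 Unambiguous verification

We read a game as a word whose $i$-th letter lists the formulas of column $i$ up to logical equivalence. The word may carry extra tracks, called *labels*. A property has *cost* $b$ if it is recognised by an unambiguous automaton with at most $2^b$ states, using Büchi acceptance on infinite words. End-markers can be absorbed into initial and final states.

Some labellings will mark *breakpoints* $0=i_1<i_2<\cdots$, and we put $i_0=-1$. The $k$-th *block* consists of the columns $i_{k-1}+1,\dots,i_k$. The $k$-th *window* is the factor from position $i_{k-1}$ to position $i_{k+1}$, with a dummy letter at position $-1$.

**Lemma 10.** *Costs obey the following rules.*

1. *A conjunction of $m$ properties costs at most the sum of their costs plus $\log_2m$.*
2. *If each word has at most one labelling with a given property, then the existence of such a labelling has the same cost as the property.*
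3. *Suppose each letter of a new word is determined by the old letter and by labels of $c$ bits at that position and the adjacent ones. Testing a property on the new word adds $O(c+1)$ to its cost.*
4. *If a property of finite words has cost $b$, then "there are infinitely many breakpoints and every window has the property" has cost $O(b+1)$.*

*Proof.* For (1), take the product, with the usual deterministic counter that cycles through the Büchi conditions. For (2), erase the labels from the transitions. An accepting run must come from the unique labelling and the unique accepting run on it. For (3), remember the previous label and guess the next one, checking the guess one step later. For (4), run one copy of the finite automaton on each window. At most three copies are active at once, and the Büchi condition asks for infinitely many breakpoints. ∎

### 3.3 Finite strips

Let $V$ be finite. Order the edges by priority, then by the column of the source, then by a fixed rule that is the same in all columns. Give the $j$-th edge $e$ the weight $c(e)=2^j$ if its priority is odd, and $c(e)=-2^j$ otherwise.

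In a nonempty signed sum of weights of distinct edges, the largest edge determines the sign. In particular, a simple cycle has nonzero weight, which is negative exactly when its largest priority is even.

Consider the following system in the unknown $x:V\to\mathbb N$, where $S$ ranges over the sets of edges leaving $v$ that satisfy $\varphi_v$, and $\min\emptyset=\infty$:
$$x(v)=\min_S\ \max\bigl(\{0\}\cup\{c(e)+x(v'):e=(v,p,v')\in S\}\bigr).\tag{3}$$

A *forest* is an acyclic set $s$ of edges with at most one edge leaving each vertex. Let $x_s(v)$ be the weight of the maximal path of $s$ starting at $v$.

**Lemma 11.** *We have $\operatorname{Win}(G)=V$ if and only if $x_s$ solves (3) for some forest $s$. This forest is then unique.*

*Proof.* If $x$ is a solution, the minimising sets form a strategy whose edges satisfy $c(e)\le x(v)-x(v')$. Its cycles have nonpositive weight, so it is even, hence winning.

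Conversely, take a winning strategy on $V$. Its cycles have negative weight, so the largest weight $y(v)$ of one of its paths from $v$, the empty path included, is finite. The right-hand side of (3) is monotone and maps the finite lattice $\{x:0\le x\le y\}$ into itself. It therefore has a fixed point $x$.

At each $v$ with $x(v)>0$, choose an edge with $x(v)=c(e)+x(v')$. These edges form a forest $s$, since a cycle would have weight zero, and $x_s=x$.

Suppose $x,x'$ are solutions and $M=\max(x-x')>0$ is attained at $v$. Let $S$ be minimising for $x'$ at $v$. As $x(v)>0$, some $e=(v,p,v')\in S$ satisfies $x(v)\le c(e)+x(v')$. Also $x'(v)\ge c(e)+x'(v')$. It follows that $M$ is attained at $v'$ and that $c(e)=x(v)-x(v')$. Repeating the argument produces a simple cycle of weight zero, which is impossible. So the solution is unique.

Finally, the weight of a simple path determines its set of edges. Hence $x_s$ determines $s$. ∎

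**Proposition 12.** *On finite strips, the property $U=\operatorname{Win}(G)$, where $U$ is given as a label, has cost $O(n\log n)$.*

*Proof.* By (2) and Lemmas 10 and 11, it suffices to check at this cost that a label $s$ is a forest and that $x_s$ solves (3).

Equation (3) at $v$ depends only on $\varphi_v$, the sign of $x_s(v)$, and the signs of $c(e)+x_s(v')-x_s(v)$ for the edges $e=(v,p,v')$. The last expression is zero if $e\in s$. Otherwise its sign is determined by the largest edge among $e$ and the symmetric difference of the paths from $v$ and $v'$. We show how to find this edge.

Consider the edges of $s$ with source in a column at most $i$. Keep those that lie on a path of such edges starting in column $i$. The *nodes* are the vertices of columns $i$ and $i+1$, together with the vertices where a kept path ends or two kept edges merge. The kept edges form a union of $n$ paths, so there are at most $4n$ nodes. The nodes cut the kept edges into edge-disjoint *segments*. The *left summary* at $i$ records:

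- the forest formed by the segments, in which only the nodes of columns $i$ and $i+1$ are named;
- the priority of the largest edge of each segment;
- the relative order of these largest edges.

There are $2^{O(n\log n)}$ summaries.

The left summary at $i$ is determined by the one at $i-1$ and the edges of $s$ leaving column $i$. Add these edges, which are larger than all older edges of equal priority. Discard the segments not reachable from column $i$, and merge segments across vertices that cease to be nodes. Any cycle whose rightmost column is $i$ is detected in this step.

Right summaries are defined symmetrically and obey a deterministic recurrence from right to left. The automaton computes the left summaries. It guesses the right summaries and checks their recurrence, so only one sequence of guesses can succeed.

At column $i$ it knows the left summary at $i-1$, the right summary at $i+1$, and the edges leaving column $i$. Every maximal path starting in columns $i-1,i,i+1$ is a union of these segments and edges. Their largest edges can be compared, first by priority and then by location. All the required signs are therefore known. ∎

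The winning region is a unique label. So one can test at cost $O(n\log n)$ whether it contains, or avoids, a marked set of vertices, and one can also test the negations of these properties.

## 4 Safe sets

From now on the strip is $Q\times\mathbb N$. In this section we enlarge $P$ by at most two elements, so that its least element is even and its largest is odd.

### 4.1 Truncations

**Definition 13.** A set is *safe* in $G$ if it carries an even strategy. The game $G[a,b]$ is obtained by replacing all formulas outside columns $a,\dots,b$ by true. For a set $A$ of edges, $G+A$ is obtained by conjoining each edge of $A$ to the formula of its source.

Safety ignores the paths that escape to infinity. If all but finitely many formulas are true, then safe sets are exactly those that carry a winning strategy.

**Lemma 14.** *There is a largest safe set, and it is $\operatorname{Safe}(G)=\bigcap_j\operatorname{Win}(G[0,j])$.*

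*Proof.* Delete from an even strategy the edges leaving columns beyond $j$. The result is winning in $G[0,j]$, so every safe set lies in the intersection.

Conversely, choose a winning strategy $\sigma_j$ on $\operatorname{Win}(G[0,j])$ for each $j$. These sets decrease with $j$. By compactness, a subsequence of the $\sigma_j$ converges edge by edge to some $\sigma$. On any finite set of edges, $\sigma$ agrees with infinitely many $\sigma_j$. Hence $\sigma$ is even, its edges lie within the intersection, and it satisfies the formulas there. ∎

### 4.2 Saturated graphs

Let $Z$ be the union of two adjacent columns. The *summary* of a nonempty walk from $u\in Z$ to $u'\in Z$ is the edge $(u,p,u')$, where $p$ is the largest priority on the walk.

**Definition 15.** A *saturated graph* on $Z$ is a maximal even set of edges between vertices of $Z$.

**Example 16.** Let $P=\{0,1\}$. A weak total order $\succeq$ gives a saturated graph, with edges $(u,0,u')$ for $u\succeq u'$ and $(u,1,u')$ for $u\succ u'$. For edges of priority 1, evenness is acyclicity, which is the consistency condition of order algebras.

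**Lemma 17.** *Let $E$ be a saturated graph on $Z$.*

1. *If $\sigma\supseteq E$ is even, then $E$ contains the summary of every walk of $\sigma$ between vertices of $Z$.*
2. *If $\sigma,\tau\supseteq E$ are even and every vertex incident to both lies in $Z$, then $\sigma\cup\tau$ is even.*
3. *For odd $p$ and $u,u'\in Z$, exactly one of the two "opposite" edges $(u,p-1,u')$ and $(u',p,u)$ lies in $E$.*

*Moreover, there are $2^{O(n\log n)}$ saturated graphs on $Z$.*

*Proof.* (1) Adding the summary to $E$ creates no odd closed walk, since replacing it by the walk would create one in $\sigma$. Maximality applies.

(2) A closed walk that avoids $Z$ lies in $\sigma$ or in $\tau$. Cut any other closed walk at its visits to $Z$. Each piece lies in $\sigma$ or in $\tau$, so by (1) the summaries form a closed walk of $E$ with the same largest priority.

(3) The two edges form an odd closed walk, so they are not both in $E$. Suppose neither is. Adding either one then creates an odd simple cycle. For the first edge, this gives a walk of $E$ from $u'$ to $u$ whose largest priority is odd and at least $p$. For the second, it gives a walk from $u$ to $u'$ that is empty, or whose largest priority is odd or at most $p$. Together they form an odd closed walk of $E$, a contradiction.

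For odd $p$, write $u\succeq_pu'$ if $(u,p-1,u')\in E$. By (3), these relations determine $E$. They are transitive by (1). They are total, since otherwise (3) would put both $(u,p,u')$ and $(u',p,u)$ in $E$. Also $u\succeq_pu'$ implies $u\succeq_{p+2}u'$, since otherwise $(u',p+2,u)\in E$ would close an odd walk.

Thus $E$ is a sequence of weak total orders, each coarser than the previous one. To describe it, list $Z$ along the finest order and record the first level, if any, at which each two neighbours are tied. There are at most $(2n)!\,(|P|+1)^{2n}$ possibilities. ∎

Given a game $G$, call a set $A$ of edges on $Z$ *admissible* if $V$ is safe in $G+A$. Subsets of admissible sets are admissible.

**Lemma 18.** *Every admissible set is contained in an admissible saturated graph.*

*Proof.* Let $\sigma\supseteq A$ be an even strategy on $V$. The summaries of its walks between vertices of $Z$ form an even set containing $A$. Extend this set to a saturated graph $E$. A closed walk of $\sigma\cup E$ either lies in $\sigma$ or can be cut at $Z$ and summarised into a closed walk of $E$. So $\sigma\cup E$ is an even strategy for $G+E$. ∎

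The next lemma uses the small number of weak orders to select an interface.

**Lemma 19.** *One can attach to each saturated graph $E$ a list $R(E)$ of $O(n\log n)$ sets of edges on $Z$ with the following property. For every game in which $V$ is safe, there is exactly one saturated graph $E$ that is admissible while no member of $R(E)$ is admissible.*

*Proof.* We define a decision tree that does not depend on the game. Start with $A=\emptyset$ and with the family $\mathcal C$ of all saturated graphs. While $|\mathcal C|>1$, take the first edge $e$ that belongs to at least half of the members of $\mathcal C$ but not to all. Such an edge exists: two members differ on some edge, and by Lemma 17(3) either this edge or its opposite qualifies. There are two branches:

- *accept* $A\cup\{e\}$: add $e$ to $A$, and keep the members of $\mathcal C$ that contain $e$;
- *refuse* $A\cup\{e\}$: keep the members of $\mathcal C$ that do not contain $e$.

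The leaves correspond to the saturated graphs. Let $R(E)$ list the sets refused on the way to $E$. Each refusal at least halves $\mathcal C$, so the list has length $O(n\log n)$.

Given a game in which $V$ is safe, descend the tree by accepting exactly the admissible sets. Then $A$ stays admissible, and every admissible saturated graph containing $A$ stays in $\mathcal C$. By Lemma 18, the leaf reached is admissible. No member of its list is.

For uniqueness, let $E\ne E'$ and consider the node where their branches separate, say with $e\in E$. The set $A\cup\{e\}$ is contained in $E$ and belongs to $R(E')$. If $E$ is admissible, then $E'$ fails the condition. ∎

### 4.3 Breakpoints

**Proposition 20.** *The property $\operatorname{Safe}(G)=\emptyset$ has cost $O(n\log n)$.*

*Proof.* Let $G_{k,j}$ be $G[0,j]$ with the formulas of columns at most $i_{k-1}$ replaced by false. Require that $i_{k+1}$ be the least $j>i_k$ for which $\operatorname{Win}(G_{k,j})$ avoids the $k$-th block. At most one sequence of breakpoints meets this requirement for all $k\ge1$.

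If $\operatorname{Safe}(G)=\emptyset$, such a $j$ always exists, by Lemma 14 and $G_{k,j}\le G[0,j]$. If a safe set $U$ is nonempty, consider the first block $k$ that it meets. Its strategy gives $U\subseteq\operatorname{Win}(G_{k,j})$ for all $j$, so the requirement fails.

The condition on $j$ is monotone. It is therefore enough to test it at $j=i_{k+1}$ and to test its failure at $j=i_{k+1}-1$ if that value exceeds $i_k$. After replacing the edges into column $j+1$ by true, these tests concern two finite games on the $k$-th window. Apply Proposition 12 and Lemma 10. ∎

**Proposition 21.** *The property "$V$ is safe in $G$" has cost $O(n^2\log^2n)$.*

*Proof.* Label each breakpoint $i_k$, $k\ge1$, with a saturated graph $E_k$ on columns $i_k$ and $i_k+1$, and put $E_0=\emptyset$. Require infinitely many breakpoints and, for each $k\ge1$:

- **(S1)** $V$ is safe in $G[i_{k-1}+1,i_k]+E_{k-1}+E_k$.
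- **(S2)** $i_{k+1}$ is the least $j>i_k$ such that, for all $A\in R(E_k)$, the set $V$ is not safe in $G[i_{k-1}+1,j]+E_{k-1}+A$.

Write $G_k=G[i_{k-1}+1,\infty]+E_{k-1}$, so that $G_1=G$.

*Existence.* Suppose $V$ is safe in $G_k$, and let $E_k$ be given by Lemma 19 for this game. Then $V$ is safe in $G_k+E_k$. Both $G_{k+1}$ and the game in (S1) are at least $G_k+E_k$, so $V$ is safe in both. For $A\in R(E_k)$, the set $V$ is not safe in $G_k+A$. By Lemma 14, it is not safe in any sufficiently long truncation, so (S2) defines $i_{k+1}$. By induction, a labelling exists whenever $V$ is safe in $G$.

*Soundness.* Given a labelling, choose an even strategy $\sigma_k$ for each game in (S1). We may assume that it consists of $E_{k-1}$, $E_k$, and edges leaving the $k$-th block. Its edges then lie within columns $i_{k-1},\dots,i_k+1$.

The sets $\sigma_k\cup\dots\cup\sigma_l$ and $\sigma_{l+1}$ both contain $E_l$, and they share vertices only in columns $i_l$ and $i_l+1$. By Lemma 17(2) and induction, all these finite unions are even. Hence $\bigcup_{l\ge k}\sigma_l$ is an even strategy on $V$ in $G_k+E_k$. Taking $k=1$ shows that $V$ is safe in $G$.

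*Uniqueness.* Suppose $i_{k-1}$, $i_k$ and $E_{k-1}$ are determined. We have just shown that $E_k$ is admissible for $G_k$. By (S2), no member of $R(E_k)$ is. Lemma 19 determines $E_k$, and then (S2) determines $i_{k+1}$.

*Cost.* As in Proposition 20, only $j=i_{k+1}$ and $j=i_{k+1}-1$ need to be tested. Each window thus requires the winning regions of $O(n\log n)$ finite games, each at cost $O(n\log n)$. A label $E_k$ takes $O(n\log n)$ bits. Lemma 10 concludes the proof. ∎

**Corollary 22.** *The property $U=\operatorname{Safe}(G)$ has cost $O(n^2\log^2n)$. For one-way games it has cost $O(n\log n)$.*

*Proof.* The set $U$ is safe exactly when $V$ is safe in $G|U$. Assume this holds. Obtain $G'$ from $G$ by replacing the formulas in $U$ by false and the edges into $U$ by true.

If $U'$ is safe in $G$, then $U'\setminus U$ is safe in $G'$. Conversely, if $S$ is safe in $G'$, then $U\cup S$ is safe in $G$: unite the two strategies and add all edges from $S$ to $U$, none of which lies on a closed walk. So $U$ is the largest safe set if and only if $\operatorname{Safe}(G')=\emptyset$. Apply Propositions 20 and 21.

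A one-way game has no cycles. There, $V$ is safe exactly when no formula is equivalent to false, and Proposition 21 is not needed. ∎

## 5 Simulation of parity automata

### 5.1 Draws

Certifying a winning region requires a certificate for each player. If each of them called for two further certificates at the next priority, the cost would be exponential in $d$. We avoid this by an induction on pairs of games.

A *draw* is a pair of games $G^-\le G^+$ with $\operatorname{Win}(G^-)=\emptyset$ and $\operatorname{Win}(G^+)=V$. The pair $(G^-,G^+)$ is a draw exactly when $(\overline{G^+},\overline{G^-})$ is one. We may therefore assume that the largest priority $p$ is even.

For $X\subseteq V$, let $G\langle X\rangle$ be obtained by replacing each edge of priority $p$ by true if its target is in $X$, and by false otherwise. This game has one priority fewer. Then
$$\operatorname{Win}(G)\text{ is the largest }X\text{ such that }X\subseteq\operatorname{Win}(G\langle X\rangle).\tag{4}$$
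Indeed, deleting the edges of priority $p$ from a winning strategy shows that $\operatorname{Win}(G)$ satisfies the inclusion. Conversely, if $X$ satisfies it, a winning strategy on $\operatorname{Win}(G\langle X\rangle)$ becomes winning in $G$ when its vertices are given all their edges of priority $p$ into $X$.

Fix $G^-\le G^+$ and put $h(X)=\operatorname{Win}(G^-\langle X\rangle)$. Let $\theta(D)$ be the largest subset of $D$ that is safe in $G^-$. It exists by Lemma 14, applied with the formulas outside $D$ replaced by false. Both maps are monotone. The *canonical sequence* is
$$D_0=V,\qquad T_k=\theta(D_k),\qquad D_{k+1}=h(T_k).$$

**Lemma 23.** *We have $D_0\supseteq T_0\supseteq D_1\supseteq T_1\supseteq\cdots$. Moreover, $\operatorname{Win}(G^-)=\emptyset$ if and only if $D_{n+1}=\emptyset$.*

*Proof.* The sets $D_k$ decrease by monotonicity. Let $\sigma$ be an even strategy on $T_k$. Extend it to $D_{k+1}\setminus T_k$ by a winning strategy of $G^-\langle T_k\rangle$, together with all edges of priority $p$ into $T_k$. No edge leaves $T_k$, so the result is even. Thus $T_k\cup D_{k+1}$ is a safe subset of $D_k$, and $D_{k+1}\subseteq T_k$.

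The set $W=\operatorname{Win}(G^-)$ is safe and satisfies $W\subseteq h(W)$. By induction it lies in every $D_k$. This proves one implication.

Now suppose $W=\emptyset$ and $T_k\ne\emptyset$. By (4), the set $T_k\setminus D_{k+1}$ is nonempty. In $G^-\langle T_k\rangle$, Odd has a winning strategy $\tau$ on $V\setminus D_{k+1}$. In the same game, the edges of $\sigma$ of priority below $p$ form a strategy on $T_k$. Following common edges of the two gives an infinite path within $T_k\setminus D_{k+1}$, which is won by Odd.

If this path visited a vertex infinitely often, it would contain an odd closed walk of $\sigma$. So it leaves every finite set. It moves by at most one column at a time, so it meets all sufficiently large columns.

The sets $T_k\setminus D_{k+1}$ are pairwise disjoint, and a column has $n$ vertices. Hence $T_0,\dots,T_n$ cannot all be nonempty. Therefore $T_n=\emptyset$ and $D_{n+1}=\emptyset$. ∎

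### 5.2 Removing a priority

Consider now an arbitrary chain
$$V=D_0\supseteq T_0\supseteq D_1\supseteq\dots\supseteq T_n\supseteq D_{n+1}=\emptyset,$$
with *layers* $L_k=D_k\setminus D_{k+1}$. It is a labelling with $O(n\log n)$ bits per column.

To *localise* a formula at a vertex of $L_k$ is to replace the edges into $D_{k+1}$ by true and the edges into $V\setminus D_k$ by false. We define three games. At a vertex of $L_k$, each uses the localisation of the formula of the game shown below.

| New game | Game that is localised on $L_k$ |
|---|---|
| $K$ | $G^-$ |
| $H^-$ | $G^-\langle T_k\rangle$ |
| $H^+$ | $G^-\langle T_{k-1}\rangle$ if $k\ge1$, and $G^+\langle V\rangle$ if $k=0$ |

All their edges stay within a layer. Moreover $H^-\le H^+$, and these two games do not use the priority $p$.

**Proposition 24.** *Let $G^-\le G^+$. This pair is a draw if and only if some chain satisfies both of the following conditions, and the chain is then unique.*

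- **(D1)** *$(H^-,H^+)$ is a draw.*
- **(D2)** *$\operatorname{Safe}(K)=\bigcup_k\,(T_k\setminus D_{k+1})$.*

*Proof.* We first show that (D1) is equivalent to
$$\operatorname{Win}(G^+\langle V\rangle)=V\quad\text{and}\quad D_{k+1}=h(T_k)\quad(0\le k\le n).\tag{5}$$

Assume (D1) and fix $k$. On the layers $L_j$ with $j>k$, take a winning strategy of $H^+$ and add all edges of priority below $p$ into layers of larger index. Since $T_{j-1}\subseteq T_k$, this is a strategy on $D_{k+1}$ in $G^-\langle T_k\rangle$. Each infinite path eventually stays in one layer, so the strategy is winning. The same construction on all layers gives $\operatorname{Win}(G^+\langle V\rangle)=V$, because $G^-\le G^+$.

Dually, on the layers $L_j$ with $j\le k$, take a winning strategy of Odd in $H^-$ and add all edges of priority below $p$ into layers of smaller index. Since $T_j\supseteq T_k$, this is a winning strategy of Odd on $V\setminus D_{k+1}$ in $G^-\langle T_k\rangle$. This proves (5).

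Conversely, assume (5). There is a winning strategy on $D_k$ in the game used to define $H^+$ on $L_k$. Its edges within $L_k$ form a winning strategy in $H^+$. Likewise, a winning strategy of Odd on $V\setminus D_{k+1}$ in $G^-\langle T_k\rangle$ restricts to one on $L_k$ in $H^-$. So (D1) holds.

Next, assuming (5), we show that (D2) holds exactly when $T_k=\theta(D_k)$ for all $k$. Put
$$S_k=\operatorname{Safe}(K)\cap L_k,\qquad C_k=S_k\cup D_{k+1}.$$
Then (D2) says that $T_k=C_k$ for all $k$. An even strategy on $\theta(D_k)$ restricts to one on $\theta(D_k)\cap L_k$ in $K$, so $\theta(D_k)\subseteq C_k$.

We claim that $T_k\subseteq C_k$ implies $\theta(D_k)=C_k$. On $S_k$, use an even strategy of $K$ and all edges into $D_{k+1}$. On $D_{k+1}$, use a winning strategy of $G^-\langle T_k\rangle$ and all edges of priority $p$ into $T_k$. Together these form a strategy on $C_k$ in $G^-$. A closed walk containing priority $p$ is even. A closed walk without it cannot leave $D_{k+1}$ once there, so it lies in one of the two chosen strategies and is also even. Thus $C_k$ is a safe subset of $D_k$, which proves the claim.

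Each of the equalities $T_k=C_k$ and $T_k=\theta(D_k)$ implies $T_k\subseteq C_k$. By the claim, they are equivalent.

Consequently, (D1) and (D2) together say that $\operatorname{Win}(G^+\langle V\rangle)=V$ and that the chain is the beginning of the canonical sequence. By (4) and Lemma 23, such a chain exists exactly when $(G^-,G^+)$ is a draw. ∎

We can now remove alternation and two-way motion without introducing ambiguity.

**Theorem 25.** *Let $\mathcal A$ be a two-way alternating parity automaton with $n$ states and $d\le n+1$ priorities.*

1. *On infinite words, $\mathcal A$ is equivalent to an unambiguous Büchi automaton with $2^{O(dn^2\log^2n)}$ states. If $\mathcal A$ is one-way, then $2^{O(dn\log n)}$ states suffice.*
2. *On finite words, $\mathcal A$ is equivalent to an unambiguous one-way automaton with $2^{O(n\log n)}$ states.*

*Proof.* Let $c_d$ be the cost of being a draw with $d$ priorities. The condition $G^-\le G^+$ is checked letter by letter. With no priorities, all formulas are constants, so $c_0=O(1)$.

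For $d\ge1$, dualise if necessary and guess the unique chain of Proposition 24. The games $K,H^-,H^+$ are obtained from it as in Lemma 10(3). Corollary 22 and Lemma 10 give
$$c_d\le c_{d-1}+O(n^2\log^2n).$$
For one-way games the increment is $O(n\log n)$, since substituting constants and dualising keep a game one-way.

Let $G$ be the game of $\mathcal A$ on the input. Guess a set $U$. Put $G^+=G|U$, and obtain $G^-$ from $G$ by replacing the formulas in $U$ by false and the edges into $U$ by true. Then $G^-\le G^+$, and $\overline{G^-}=\overline G|(V\setminus U)$. By (2), this pair is a draw exactly when $U=\operatorname{Win}(G)$. Check this, and check $\iota$ in column 0. The label $U$ is unique, so Lemma 10(2) proves the first assertion.

For the second assertion, verify $U$ by Proposition 12 instead. ∎

### 5.3 Consequences

The order of the exponent in Theorem 25(2) is optimal by Theorem 7, since the automata of Definition 1 are parity automata with a single odd priority.

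The one-way bound in Theorem 25(1) is optimal for each fixed $d\ge2$. The complement of a nondeterministic Büchi automaton is recognised by a one-way alternating automaton with the same states and two priorities. By Michel's theorem [17], a nondeterministic Büchi automaton for this complement can require $2^{\Omega(n\log n)}$ states.

The construction also settles the complexity of probabilistic verification for these automata.

**Corollary 26.** *Given a finite labelled Markov chain with rational probabilities and a two-way alternating parity automaton, the probability that the generated infinite word is accepted can be computed in polynomial space. Deciding whether it equals 1 is PSPACE-complete. The same holds for formulas of the linear-time μ-calculus with past modalities.*

*Proof.* The automaton of Theorem 25(1) can be written out by a transducer that uses polynomial space. Its states have polynomial length. A transition is checked by enumerating labels of polynomial length and evaluating formulas derived from $\delta$ by substitution, dualisation and conjunction with edges. The lists $R(E)$ are also computable in polynomial space. Indeed, each edge is queried at most once along a branch of the decision tree, and the members of $\mathcal C$ can be counted by enumeration.

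Baier, Kiefer, Klein, Müller and Worrell [1] prove that the acceptance probability of a Markov chain against an unambiguous Büchi automaton is computable in NC, hence in polylogarithmic space. Composing their algorithm with the transducer gives polynomial space.

Formulas of the μ-calculus with past translate in polynomial time into two-way alternating parity automata [21]. Hardness holds already for linear temporal logic [6]. ∎
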